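\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\newtheorem{corint}[thmint]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
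\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PrL}{\mathrm{Pr}_k}
\newcommand{\Add}{\mathrm{Add}_k}
\newcommand{\Adj}{\mathsf{Adj}}
\newcommand{\Fl}{\mathsf{Fl}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\BarC}{Bar}

\begin{document}

\title[Categorical $\sltwo$-actions on stable $\infty$-categories]{Categorical $\sltwo$-actions on stable $\infty$-categories, bubbles and differential forms}
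\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A categorical $\sltwo$-action in the sense of Rouquier is an action of the nil-Hecke category in which the generator has an adjoint and certain comparison maps are invertible. We classify the homotopy coherent isotypic actions of this kind on stable $\infty$-categories over a field of characteristic zero. Those of lowest weight $-n$ are equivalent to categories linear over an $\EE_2$-algebra $A_n$. We show that the homotopy ring of $A_n$ is the algebra of differential forms on the $n$-th symmetric power of the affine line, and we compute the Browder bracket of functions. As an application, we prove that Brundan's identification of the $2$-categories of Rouquier and Khovanov--Lauda has no homotopy coherent analogue: for every $n\geq1$ there is a coherent action of lowest weight $-n$ that does not extend to the Khovanov--Lauda $2$-category.
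\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Categorical $\sltwo$-actions, introduced by Chuang and Rouquier \cite{CR}, produce a great deal of structure from very little data. One supplies a functor $E$ and an action of the nil-Hecke algebras on its powers. One then checks two conditions: $E$ has a right adjoint $F$, and a specified map comparing $EF$ with $FE$ is invertible. Two fundamental theorems now apply. The first, proved by Brundan \cite{Brundan} after work of Rouquier \cite{Rouquier} and Cautis--Lauda \cite{CL}, extends these data to an action of the whole Khovanov--Lauda $2$-category $\cU$ of \cite{Lauda}. The second \cite{CR,Rouquier} recovers an action generated in lowest weight $-n$ from its lowest weight category, viewed as a category linear over the ring
\[
	\Lambda_n=k[x_1,\dots,x_n]^{\Sigma_n}=k[e_1,\dots,e_n].
\]
In the diagrammatic language, this ring acts through bubbles.

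Many categories with an $\sltwo$-action are derived categories \cite{CKL}, and to form limits, colimits or tensor products of such actions one needs them to be homotopy coherent. This raises the problem of whether the two theorems hold for stable $\infty$-categories. There is reason to hope so, because having an adjoint and being invertible remain properties in higher category theory. We show that both theorems fail, and we find the classification that replaces the second.

Let $k$ be a field of characteristic zero. A \emph{coherent action of type $n$} consists of presentable stable $k$-linear $\infty$-categories $V_0,\dots,V_n$, where $V_i$ has weight $2i-n$, and a homotopy coherent action of the nil-Hecke monoidal category on their sum which satisfies the two conditions above (Definition~\ref{def:action}). It is \emph{isotypic} if each $V_i$ is generated by $E^iV_0$.

\begin{thmint}[Theorem~\ref{thm:classification}]\label{intro:A}
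For every $n\geq1$ there is a connective $\EE_2$-algebra $A_n$ with $\pi_0A_n\cong\Lambda_n$ such that $V\mapsto V_0$ is an equivalence of $\infty$-categories
\[
	\{\text{isotypic coherent actions of type }n\}\xrightarrow{\ \simeq\ }\{A_n\text{-linear }\infty\text{-categories}\}.
\]
\end{thmint}

We obtain $A_n$ by freely adjoining a right adjoint of $E$ to the nil-Hecke category, inverting the comparison maps, and taking endomorphisms of the identity in lowest weight. The classical theorem would carry over exactly if $A_n$ were discrete. Our main result computes its homotopy.

\begin{thmint}[Theorem~\ref{thm:homotopy}]\label{intro:B}
There is an isomorphism of graded $\Lambda_n$-algebras $\pi_*A_n\cong\Omega^*_{\Lambda_n/k}$ under which the Browder bracket of $f,g\in\Lambda_n$ is
\[
	[f,g]=\sum_{j=1}^n\frac{\partial f}{\partial x_j}\frac{\partial g}{\partial x_j}\,dx_j .
\]
In particular, $\pi_*A_n$ is the exterior algebra over $\Lambda_n$ on $[e_1,e_1],\dots,[e_1,e_n]$.
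\end{thmint}

We read off $A_n$ from a single representation. Let $\Fl_n$ be the action on modules over the equivariant cohomology rings of the Grassmannians of $\mathbb C^n$. Adjoining adjoints does not change the natural transformations between equivariant functors. Hence the Hochschild cohomology of $\Lambda_n$ relative to $A_n$ can be computed from the nil-Hecke action on $\Fl_n$ alone, with the following result.

\begin{thmint}[Theorem~\ref{thm:ext}]\label{intro:C}
In the $\infty$-category of nil-Hecke equivariant endofunctors of $\Fl_n$, the algebra $\Ext^*(\id,\id)$ is an exterior algebra over $\Lambda_n$ on $n$ generators of degree $3$.
\end{thmint}

\subsection*{Applications}
The bubbles of $\cU$ form a discrete ring, so their brackets vanish in every coherent action of $\cU$. By Theorem~\ref{intro:B}, Rouquier's conditions do not force this.

\begin{thmint}[Theorem~\ref{thm:failure}]\label{intro:D}
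If an isotypic coherent action of type $n$ extends to a coherent action of $\cU$, then the classes $[e_1,e_j]\in\HH^{-1}(V_0)$ vanish. For every $n\geq1$ there is an isotypic coherent action of type $n$ in which they are all nonzero.
\end{thmint}

For instance, every bivector field on an affine space defines an action of type $1$ on a $2$-periodic derived category, and this action can extend to $\cU$ only if the bivector is Poisson (Example~\ref{ex:poisson}). In the other direction, the connectivity of $A_n$ restores the classical picture for derived categories of ordinary algebras.

\begin{corint}[Corollary~\ref{cor:rigid}]\label{intro:E}
If $\HH^m(\cC)=0$ for all $m<0$, then the space of isotypic coherent actions of type $n$ with $V_0=\cC$ is the set $\HH^0(\cC)^n$, and each of these actions extends to $\cU$.
\end{corint}

\subsection*{Relation to the literature}
The results of \cite{CR,Rouquier,CL,Brundan}, and the rigidity theorem of Cautis \cite{Cautis}, concern actions in ordinary $2$-categories. Applied to a stable $\infty$-category, they see only the homotopy $2$-category. Coherent structures in categorification have been constructed in other settings, notably for Soergel bimodules \cite{LMRSW}. We know of no earlier treatment of the coherent form of Rouquier's definition, nor of a printed conjecture about it.

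The uniqueness of coherent adjunction data is due to Riehl and Verity \cite{RV}. We use it in the form proved by Abell\'an \cite{Abellan}, which also covers morphisms. Section~\ref{sec:universal} imposes conditions by first adjoining adjoints and then inverting $2$-morphisms. This is a linear version of a construction in \cite[\S4]{Abellan}; see also \cite{Chu}. The complex in Section~\ref{sec:ext} is a derived form of the Davydov--Yetter complex of a module category, and our use of descent sets in analysing it goes back to Solomon \cite{Solomon}.

Our results are confined to $\sltwo$ and to characteristic zero. We do not give a chain-level model of $A_n$ for $n\geq2$, and we do not claim that the necessary condition in Theorem~\ref{intro:D} is sufficient.

\section{Preliminaries}

Here we set up conventions and state the known results on which the proofs rely.

\subsection{Linear \texorpdfstring{$\infty$}{infinity}-categories}

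\begin{notation}\label{not:general}
We use the following facts from \cite[\S\S4.7.1, 4.8, 7.1.2]{HA}.
\begin{itemize}
\item The field $k$ has characteristic zero, and all algebras, categories and functors are $k$-linear. Tensor products of complexes are derived. A complex is $m$-connective if $\pi_j$ vanishes for $j<m$.
\item We write $\PrL$ for the symmetric monoidal $\infty$-category of presentable stable $\infty$-categories, $\Fun(V,V')$ for the colimit-preserving functors, and $\End(V)=\Fun(V,V)$. Mapping complexes are denoted by $\Hom$, and $\Ext^m=\pi_{-m}\Hom$.
\item For $\cC\in\PrL$ we have the $\EE_2$-algebra $Z(\cC)=\Hom(\id_\cC,\id_\cC)$, and $\HH^m(\cC)=\pi_{-m}Z(\cC)$.
\item We write $\Add$ for the presentably symmetric monoidal $\infty$-category of small idempotent complete additive $\infty$-categories. An example is the category $\Proj(R)$ of finitely generated projective modules over a ring. There is a symmetric monoidal functor $\Add\to\PrL$, $\cC\mapsto\widehat\cC$, such that $\cC\subset\widehat\cC$ is a full subcategory of compact generators with connective mapping complexes. Additive (monoidal) functors from $\cC$ to a (monoidal) $\cD\in\PrL$ are the same as (monoidal) morphisms $\widehat\cC\to\cD$.
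\item For an $\EE_2$-algebra $A$, an \emph{$A$-linear $\infty$-category} is a left $\Mod(A)$-module in $\PrL$. Equivalently, it is an object $\cC$ with an $\EE_2$-map $A\to Z(\cC)$. An algebra in $\PrL$ whose unit is a compact generator is $\Mod(A)$, where $A$ is the endomorphism algebra of the unit.
\item The ring $\pi_*A$ is graded commutative, and the Browder bracket $\pi_0A\times\pi_0A\to\pi_1A$ is a symmetric biderivation.
\end{itemize}
\end{notation}

\begin{definition}\label{def:HH}
Let $A\to R$ be an $\EE_2$-map to a commutative algebra. Then $B=R\otimes_AR$ is an $\EE_1$-algebra with a multiplication map $B\to R$, and we set
\[
	\HH(R/A)=R\otimes_BR .
\]
\end{definition}

This $R$-module is natural in $A\to R$ and takes tensor products of such maps to tensor products. For $A=k$ it is the usual Hochschild homology. By \cite[\S\S4.8.4--4.8.5]{HA}, the $A$-linear endofunctors of $\Mod(R)$ form the $\infty$-category $\Mod(B)$, and $N\otimes_R-$ corresponds to the restriction of $N$ to $B$. Thus
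\begin{equation}\label{eq:HH}
	\Hom_{\Fun_A(\Mod R,\Mod R)}(\id,N\otimes_R-)\simeq\Hom_B(R,N)\simeq\Hom_R(\HH(R/A),N),
\end{equation}
compatibly with restriction along maps of $\EE_2$-algebras.

\begin{theorem}[{\cite{RV}, \cite[Theorem 5.1]{Abellan}}]\label{thm:adj}
Let $\Adj$ be the walking adjunction and let $\cX$ be an $(\infty,2)$-category. Restriction to the left adjoint identifies $\Fun(\Adj,\cX)$ with a locally full subcategory of $\Fun([1],\cX)$. Its objects are the left adjoints, and its morphisms are the squares with invertible mate.
\end{theorem}

Exchanging the variables, we see that a morphism in $\Fun([1],\cX)$ has a right adjoint if and only if its two components do and the mate of its square is invertible.

\subsection{Rings of divisors}\label{sec:divisors}

Let $R$ be a commutative ring and let $f\in R[z]$ be monic of degree $m$. For a sequence $\bi=(i_0\leq\dots\leq i_r)$ in $\{0,\dots,m\}$, let $R_\bi(f)$ be the universal $R$-algebra with a chain of monic divisors
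\[
	a_0\mid a_1\mid\dots\mid a_r\mid f,\qquad\deg a_s=i_s .
\]
For a monic divisor $a$ of $f$, let $I_f(a)$ be the ideal generated by $a$ in the ring of polynomials modulo $f$. It is a direct summand, with basis $z^ja$ for $0\leq j<m-\deg a$. If $a\mid a'$, then $I_f(a')\subset I_f(a)$.

The universal case is $R=\Lambda_m$ and $f=\prod_j(z-x_j)$. Here $R_\bi(f)$ is the ring of invariants of a Young subgroup, and it is finite free over $R$. After extension of scalars to $k(x_1,\dots,x_m)$, a divisor is a set of roots, and an element of $R_\bi(f)$ is a function on chains of such sets. Identities between maps of free modules can be checked after this extension. We call this computing \emph{generically}.

Put $\Delta(y_1,\dots,y_t)=\prod_{s<s'}(y_{s'}-y_s)$. We need two standard facts \cite{Macdonald,LT}.
\begin{enumerate}[(F1)]
\item The Schubert polynomials $\mathfrak S_w$, $w\in\Sigma_m$, form an $R$-basis of $R_{(1,\dots,m-1)}(f)$. For $T\subset\{1,\dots,m-1\}$, those whose descent set lies in $T$ form a basis of $R_T(f)$. The top divided difference $\partial\colon R_{(1,\dots,m-1)}(f)\to R$ is given generically by
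\[
	\partial\varphi=\sum\frac{\varphi(y_1,\dots,y_m)}{\Delta(y_1,\dots,y_m)},
\]
summed over the orderings of the roots. It sends $\mathfrak S_w$ to $\pm1$ if $w$ is the longest element, and to $0$ otherwise.
\item There is an isomorphism $\ext^t(R[z]/f)\cong R_{(t)}(f)$ sending $h_1\wedge\dots\wedge h_t$ to $\det(h_s(y_{s'}))/\Delta(y_1,\dots,y_t)$, where the $y_s$ are the roots of the universal divisor. It takes the monomial basis to the basis of Schur polynomials.
\end{enumerate}

\begin{notation}
Fix $n\geq1$. We write $\Lambda=\Lambda_n$ and
\[
	D=\prod_{j=1}^n(z-x_j)=z^n+e_1z^{n-1}+\dots+e_n ,
\]
which fixes the signs of the generators $e_j$. We abbreviate $\Lambda_\bi=\Lambda_\bi(D)$, $I(a)=I_D(a)$ and $W=\Lambda[z]/D$. For a root $y$ of $D$ we put $D_y=D/(z-y)$.
\end{notation}

\subsection{Categorical actions}

The idempotent completion of the nil-Hecke monoidal category is $\bigoplus_{m\geq0}\Proj(\Lambda_m)$. The product is $\otimes_k$ followed by restriction along $\Lambda_{m+m'}\to\Lambda_m\otimes\Lambda_{m'}$. The generator is $E=\Lambda_1$, and the endomorphism ring of $E^m=k[x_1,\dots,x_m]$ is the nil-Hecke algebra. It is generated by the dot $x\in\End(E)$ and the divided difference $\tau\in\End(E^2)$. The divided power $E^{(m)}$ is the module $\Lambda_m$. To keep track of weights, we use the monoidal category of triangular matrices
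\[
	\cN_n=\bigoplus_{0\leq i\leq i'\leq n}\one_{i'}\cN_n\one_i,\qquad \one_{i'}\cN_n\one_i=\Proj(\Lambda_{i'-i}).
\]
Its unit is $\bigoplus_i\one_i$. We again write $E$ for the sum of the generators in positions $(i+1,i)$.

\begin{definition}\label{def:rouquier}
An additive monoidal functor from $\cN_n$ to a monoidal $\infty$-category is a \emph{Rouquier functor} if the following two conditions hold in the target.
\begin{enumerate}[(i)]
\item The object $E$ has a right dual $F$, with unit $\eta\colon\one\to FE$ and counit $\varepsilon\colon EF\to\one$.
\item Let $\sigma=FE\varepsilon\circ F\tau F\circ\eta EF\colon EF\to FE$. For each $i$, put $\lambda=2i-n$. Then the following map is invertible:
\begin{align*}
	\bigl(\sigma,(\varepsilon\circ x^sF)_{0\leq s<\lambda}\bigr)&\colon EF\one_i\longrightarrow FE\one_i\oplus\one_i^{\oplus\lambda}&&\text{if }\lambda\geq0,\\
	\bigl(\sigma,(Fx^s\circ\eta)_{0\leq s<-\lambda}\bigr)&\colon EF\one_i\oplus\one_i^{\oplus(-\lambda)}\longrightarrow FE\one_i&&\text{if }\lambda\leq0.
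\end{align*}
\end{enumerate}
\end{definition}

\begin{definition}\label{def:action}
A \emph{coherent action of type $n$} is an object $V\in\PrL$ with a Rouquier functor $\cN_n\to\End(V)$. We put $V_i=\one_iV$. The action is \emph{isotypic} if each $V_i$ is generated under colimits by $E^iV_0$. A morphism of actions is a map $f$ of $\widehat\cN_n$-modules whose mate $fF\to Ff$ is invertible.
\end{definition}

Let $\cU$ be Lauda's $2$-category \cite{Lauda} over $k$, with the grading forgotten, and let $1_\lambda$ be the identity of the weight $\lambda$. We use the following classical results.
\begin{enumerate}[(U1)]
\item \cite{Brundan} The $2$-category $\cU$ is generated by $E,F,x,\tau,\eta,\varepsilon$, subject to the nil-Hecke relations, the triangle identities, and the invertibility of the maps in (ii) in all weights $\lambda$. Thus a Rouquier functor to an ordinary category induces a $2$-functor out of $\cU$. It sends $1_{2i-n}$ to $\one_i$ and all other $1_\lambda$ to zero.
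\item \cite[\S8]{Lauda} The algebra $\End_\cU(1_{-n})$ is generated by the clockwise bubbles, one in each degree $2r$ with $r\geq1$. Those with $r>n$ factor through $EF1_{-n}$.
\item \cite{KLMS} The $1$-morphism $F^{(n)}E^{(n)}1_{-n}$ is the sum of $1_{-n}$ and copies of $E^{(j)}F^{(j)}1_{-n}$ with $j\geq1$. The same holds in weight $n$ with $E$ and $F$ exchanged.
\item \cite{LaudaFlag} The $2$-category $\cU$ acts on modules over the rings $\Lambda_{(i)}$, placed in weights $2i-n$. Here $E$ acts by the bimodules $\Lambda_{(i,i+1)}$, $x$ by the root of $a_1/a_0$, and $\tau$ by a divided difference.
\end{enumerate}

\begin{definition}\label{def:flag}
The \emph{flag action} is $\Fl_n=\bigoplus_{i=0}^n\Mod(\Lambda_{(i)})$, where $P\in\one_{i'}\cN_n\one_i$ acts by the bimodule $\Lambda_{(i,i')}\otimes_{\Lambda_{i'-i}}P$.
\end{definition}

These bimodules are projective on each side, so derived and underived compositions agree. Hence (U4) makes $\Fl_n$ a coherent action by $\Lambda$-linear functors, and this action extends coherently to $\cU$. It is isotypic because $E^i\Lambda$ is a nonzero free $\Lambda_{(i)}$-module.

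\section{The universal action}\label{sec:universal}

This section constructs $A_n$ and proves the classification.

\begin{theorem}\label{thm:classification}
There is a connective $\EE_2$-algebra $A_n$ with $\pi_0A_n\cong\Lambda$ such that $V\mapsto V_0$ is an equivalence from isotypic coherent actions of type $n$ to $A_n$-linear $\infty$-categories. It induces equivalences on $\infty$-categories of morphisms. It sends $\Fl_n$ to $\Mod(\Lambda)$, on which $A_n$ acts through $A_n\to\pi_0A_n$.
\end{theorem}

\begin{proposition}\label{prop:S}
There is a map $\cN_n\to\cS_n$ of algebras in $\Add$ with the following property. For every algebra $\cC$, the map $\Map(\cS_n,\cC)\to\Map(\cN_n,\cC)$ is the inclusion of the components of the Rouquier functors.
\end{proposition}
\begin{proof}
Algebras in $\Add$ form a presentable $\infty$-category. Consider the functor sending $\cC$ to the space of objects that have a right dual. It preserves filtered colimits. It preserves limits by Theorem~\ref{thm:adj}, applied to the delooping of $\cC$. It is therefore corepresented by an algebra under the free algebra on one object. Pushing out along $E$ imposes condition (i). In the same way, pushing out along the map that corepresents the inclusion of equivalences into arrows imposes each instance of (ii).
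\end{proof}

The same property holds for large targets such as $\End(V)$, since every functor from a small category lands in a small subcategory. For an algebra $\cT$ in $\Add$, we write $\Fun_\cT$ for the $\infty$-category of maps of $\widehat\cT$-modules.

\begin{proposition}\label{prop:modules}
Restriction identifies $\widehat\cS_n$-modules in $\PrL$ with coherent actions of type $n$ and their morphisms. For two such modules, $\Fun_{\cS_n}(V,V')\to\Fun_{\cN_n}(V,V')$ is fully faithful.
\end{proposition}
\begin{proof}
A $\widehat\cT$-module structure on $V$ is a monoidal functor $\cT\to\End(V)$. A lift of $f\colon V\to V'$ to a map of modules is a monoidal functor from $\cT$ to
\[
	\End(f)=\End(V)\times_{\Fun(V,V')}\End(V').
\]
This is the category of endomorphisms of $f$ in the $(\infty,2)$-category of arrows in $\PrL$. By Theorem~\ref{thm:adj}, $E$ has a right dual in $\End(f)$ exactly when it has one on $V$ and on $V'$ and the mate $fF\to Ff$ is invertible. Equivalences in $\End(f)$ are detected in $\End(V)\times\End(V')$. So the first claim follows from Proposition~\ref{prop:S}.

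A natural transformation between module maps is a module map from $V$ to the arrow category of $V'$. Its mate is invertible if and only if the mates of its source and target are. Thus the second claim follows from the first.
\end{proof}

\begin{lemma}\label{lem:words}
Every object of $\one_i\cS_n\one_0$ is a retract of a finite sum of copies of $E^i\one_0$.
\end{lemma}
\begin{proof}
The retracts of finite sums of words in $E$, $F$ and the $\one_j$ form a full monoidal subcategory that receives a Rouquier functor. By Proposition~\ref{prop:S}, it is all of $\cS_n$. By induction on the length of a word, it remains to treat $FE^m\one_0$. This object vanishes for $m=0$. For $m\geq1$, condition (ii) makes it a retract of the sum of $EFE^{m-1}\one_0$ and copies of $E^{m-1}\one_0$. We conclude by induction on $m$.
\end{proof}

\begin{definition}
Let $\cM=\one_0\widehat\cS_n\one_0$, a monoidal $\infty$-category with unit $\one_0$. We define the $\EE_2$-algebra $A_n=\Hom_\cM(\one_0,\one_0)$.
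\end{definition}

The algebra $A_n$ is connective by Notation~\ref{not:general}, and $\cM\simeq\Mod(A_n)$ by Lemma~\ref{lem:words}. Since the flag action is $\Lambda$-linear, $\cM$ acts on its lowest weight category through an $\EE_2$-map $A_n\to\Lambda$.

\begin{proposition}\label{prop:pi0}
The map $\pi_0A_n\to\Lambda$ is an isomorphism. The preimages of $e_1,\dots,e_n$ are the unique elements satisfying
\begin{equation}\label{eq:charpoly}
	Fx^n\circ\eta+\sum_{j=1}^nFx^{n-j}\circ\eta\circ e_j=0\colon\one_0\longrightarrow FE\one_0 .
\end{equation}
\end{proposition}
\begin{proof}
Since $F\one_0=0$, condition (ii) says that the maps $Fx^s\circ\eta$ with $s<n$ give an equivalence $\one_0^{\oplus n}\simeq FE\one_0$. So there are unique elements satisfying \eqref{eq:charpoly}. In the flag action $FE\one_0$ is $\Lambda[x]/D(x)$, so these elements map to the coefficients of $D$. Hence $\pi_0A_n\to\Lambda$ is surjective.

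Apply (U1) to the homotopy category $h\cS_n$. Consider the subcategory of $h\cS_n$ whose objects are the finite sums of words and whose morphisms are the matrices of images of $2$-morphisms of $\cU$. Its idempotent completion receives a Rouquier functor. By Proposition~\ref{prop:S}, the projection $\cS_n\to h\cS_n$ factors through it. Therefore $\End_\cU(1_{-n})\to\pi_0A_n$ is surjective. By (U2), the commutative algebra $\pi_0A_n$ is generated by $n$ elements. A surjection from such an algebra onto a polynomial ring in $n$ variables is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
We work with $\widehat\cS_n$-modules, using Proposition~\ref{prop:modules}. The functor $V\mapsto V_0=\Fun_{\cS_n}(\widehat\cS_n\one_0,V)$ has the left adjoint $\cC\mapsto\widehat\cS_n\one_0\otimes_\cM\cC$, and the adjunction holds at the level of functor categories. The unit is an equivalence because $\one_0\widehat\cS_n\one_0=\cM$. The left adjoint takes isotypic values by Lemma~\ref{lem:words}.

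Let $f\colon V'\to V$ be the counit at an isotypic $V$. It restricts to an equivalence $V'_0\simeq V_0$, and it commutes with the adjunction $E\dashv F$. For $u\in V'_0$ and $v\in V'_i$ we obtain
\[
	\Hom(E^iu,v)\simeq\Hom(u,F^iv)\simeq\Hom(fu,F^ifv)\simeq\Hom(fE^iu,fv).
\]
The objects $E^iu$ generate $V'$, so $f$ is fully faithful. Their images generate $V$, so $f$ is an equivalence. The remaining assertions follow from Proposition~\ref{prop:pi0}.
\end{proof}

\section{Equivariant endofunctors of the flag action}\label{sec:ext}

For a $\Lambda$-module $N$, the functor $N\otimes_\Lambda-$ is an endomorphism of the flag action. Combining Proposition~\ref{prop:modules}, Theorem~\ref{thm:classification} and \eqref{eq:HH}, we get
\begin{equation}\label{eq:bridge}
	\Hom_{\Fun_{\cN_n}(\Fl_n,\Fl_n)}(\id,N\otimes_\Lambda-)\simeq\Hom_\Lambda(\HH(\Lambda/A_n),N).
\end{equation}
The left side does not involve the adjoint $F$, and we can compute it.

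\begin{theorem}\label{thm:ext}
The $\Lambda$-module $\HH(\Lambda/A_n)$ is perfect. In $\Fun_{\cN_n}(\Fl_n,\Fl_n)$ there is an isomorphism of graded algebras $\Ext^*(\id,\id)\cong\ext^*_\Lambda W$, with $W$ in degree $3$.
\end{theorem}

\subsection{The cobar spectral sequence}

\begin{construction}\label{cons:K}
For $p,q\geq0$, define a cochain complex of finite free $\Lambda$-modules by
\[
	K^r_{p,q}=\bigoplus_{0\leq i_0<\dots<i_r\leq n}\ext^pI(a_0)\otimes\ext^qI(D/a_r).
\]
The summand indexed by $\bi$ is formed over the ring $\Lambda_\bi$, with its universal chain $a_0\mid\dots\mid a_r$. The differential is the alternating sum of the maps that forget one divisor of the chain. At the two ends of the chain these use the inclusions of ideals. The cup product and the exterior product make $\bigoplus_{p,q}K_{p,q}$ a differential graded algebra.
\end{construction}

\begin{lemma}\label{lem:SS}
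The left side of \eqref{eq:bridge} preserves colimits in $N$. For discrete $N$ there is a spectral sequence
\[
	\mathrm E_1^{r,t}=\bigoplus_{p+q=t}K^r_{p,q}\otimes_\Lambda N\ \Longrightarrow\ \Ext^{r+t}(\id,N\otimes_\Lambda-),
\]
whose first differential is that of Construction~\ref{cons:K}. It is multiplicative for $N=\Lambda$.
\end{lemma}
\begin{proof}
The category of module maps is the totalization of $\Fun(\widehat\cN_n^{\otimes\bullet}\otimes\Fl_n,\Fl_n)$, so its mapping complexes are totalizations as well. In cosimplicial degree $r$, the identity gives the $r$-fold action map. The nonzero components of this map are indexed by sequences $\bi=(i_0\leq\dots\leq i_r)$. They are functors between module categories, and we describe their kernels.

Let $Y$ be the affine space of tuples of monic polynomials
\[
	(a,\beta;\ c_1,\dots,c_r;\ \alpha,b)
\]
of degrees $(i_0,n-i_0;\ i_1-i_0,\dots,i_r-i_{r-1};\ i_r,n-i_r)$. Put $c=c_1\cdots c_r$. Let $X\subset Y$ be cut out by $\beta=cb$ and $\alpha=ac$. Then $X=\Spec\Lambda_\bi$, with $a_s=ac_1\cdots c_s$. By Definition~\ref{def:flag}, the kernel of the component $\bi$ is the $\mathcal O_Y$-module $\mathcal O_X$. Thus we are totalizing
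\[
	[r]\longmapsto\prod_{\bi}\Hom_Y(\mathcal O_X,\mathcal O_X\otimes_\Lambda N).
\]
Repeating an index changes neither $X$ nor $Y$. Hence the normalized terms are the products over strictly increasing $\bi$, and they vanish for $r>n$. Since $\mathcal O_X$ is perfect over $Y$, the first claim follows. We take the spectral sequence of this totalization. For $N=\Lambda$ it comes from a cosimplicial algebra, so it is multiplicative for the cup product.

The subscheme $X$ is a graph. The Koszul resolution therefore identifies $\Ext^*_Y(\mathcal O_X,\mathcal O_X)$ with the exterior algebra on the normal module, and the version with coefficients is its tensor product with $N$. The normal module consists of the first order deformations
\[
	\beta=cb+\epsilon\,\delta\beta,\qquad\alpha=ac+\epsilon\,\delta\alpha,
\]
with $\deg\delta\beta<n-i_0$ and $\deg\delta\alpha<i_r$. We identify it with $I(a_0)\oplus I(D/a_r)$ by $(\delta\beta,\delta\alpha)\mapsto(a\,\delta\beta,b\,\delta\alpha)$.

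The cofaces are induced by exact functors on kernels. So they are algebra maps on $\Ext^*$, and they can be computed on deformations. An inner coface is the flat base change that factors one $c_s$, and it preserves $\delta\beta$ and $\delta\alpha$. The coface at the source composes with the kernel given by $a=a'c_0$ and $\beta'=c_0\beta$. It replaces $\delta\beta$ by $c_0\,\delta\beta$ and preserves $\delta\alpha$. Since $a'c_0\,\delta\beta=a\,\delta\beta$, this is the inclusion $I(a)\subset I(a')$. The coface at the target is symmetric.
\end{proof}

\subsection{Cohomology of chains of divisors}

We first treat chains with a fixed starting point. Let $f$ be monic of degree $m$ over $R$, and let $t\geq0$. Define a complex $C_t(f)$ by
\[
	C^r_t(f)=\bigoplus_{0=m_0<m_1<\dots<m_r\leq m}\ext^tI_f(f/c_r),
\]
where each summand is formed over the universal chain $1=c_0\mid c_1\mid\dots\mid c_r\mid f$ with $\deg c_s=m_s$. The differential is the alternating sum of the maps that forget a divisor other than $c_0$.

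\begin{lemma}\label{lem:C}
The complex $C_t(f)$ is acyclic for $t\neq m$. The cohomology of $C_m(f)$ is concentrated in degree $m$, and $\partial$ identifies it with $\ext^m(R[z]/f)$.
\end{lemma}
\begin{proof}
These are bounded complexes of finite free modules, so the claims are stable under base change. We may therefore work in the universal case.

Filter by the degree $j=m_r$ of the last divisor $c=c_r$, and put $b=f/c$. For $j\geq1$, the graded piece is the tensor product of $\ext^tI_f(b)$ with a complex whose terms are the rings of divisors of $c$, indexed by the subsets $T\subset\{1,\dots,j-1\}$. By (F1), the latter complex is a direct sum over $w\in\Sigma_j$. The summand of $w$ is the cube of subsets $T$ that contain the descent set of $w$. It is acyclic unless $w$ is the longest element. So the graded piece has cohomology only in degree $j$, where it is computed by $\partial$. This also holds for $j=0$.

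Consequently $C_t(f)$ has the same cohomology as a complex $L_t(f)$ whose term in degree $j$ is $\ext^tI_f(b)$, formed over $R_{(j)}(f)$. By the formula for $\partial$, its differential is given generically by
\begin{equation}\label{eq:dL}
	(d\varphi)(c')=\pm\sum_{y\in c'}\frac{\varphi(c'\smallsetminus y)}{\prod_{y'\in c'\smallsetminus y}(y-y')} .
\end{equation}
For $t>m$ this complex is zero. For $t=m$ its only term is $\ext^m(R[z]/f)$, in degree $m$.

For $t=0$, use (F2) to identify $L_0^j(f)$ with $\ext^j(R[z]/f)$. By Laplace expansion, \eqref{eq:dL} becomes exterior multiplication by $\pm1$. If $m>0$, then $1$ is part of a basis, so $L_0(f)$ is acyclic.

Finally let $0<t<m$. Division by $b$ identifies $I_f(b)$ with the polynomials modulo $c$. By (F2), $L^j_t(f)$ is then the ring of chains $v\mid c\mid f$ with $\deg v=t$ and $\deg c=j$. Generically, if $\varphi(c)=h_1\wedge\dots\wedge h_t$, then $\varphi$ corresponds to the function
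\[
	\widetilde\varphi(v,c)=\frac{\det(h_s(y'))_{s,\,y'\in v}}{\Delta(v)\prod_{y'\in v}b(y')} .
\]
The determinant vanishes when $v\not\subset c$. So in \eqref{eq:dL} only the terms with $y\notin v$ contribute to $\widetilde{d\varphi}(v,c')$. For such a term $b=(z-y)\cdot f/c'$, which produces the factor $\prod_{y'\in v}(y'-y)$. Cancelling it against the denominator gives
\[
	\widetilde{d\varphi}(v,c')=\pm\sum_{y\in c'\smallsetminus v}\frac{\widetilde\varphi(v,c'\smallsetminus y)}{\prod_{y'\in c'\smallsetminus(v\cup y)}(y-y')} .
\]
Up to signs and a shift, this is the complex $L_0(f/v)$ over $R_{(t)}(f)$. It is acyclic because $\deg(f/v)>0$.
\end{proof}

\begin{proposition}\label{prop:K}
We have $H^r(K_{p,q})=0$ unless $p=q=r$. There are isomorphisms $\theta_r\colon H^r(K_{r,r})\to\Lambda_{(r)}$ for $0\leq r\leq n$.
\end{proposition}
\begin{proof}
Filter $K_{p,q}$ by $i_0$. Fix $i_0$ and put $a=a_0$, $f=D/a$, $m=n-i_0$ and $R=\Lambda_{(i_0)}$. Writing $a_s=ac_s$, we have exact sequences of free modules
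\[
	0\longrightarrow I(f)\longrightarrow I(D/a_r)\longrightarrow I_f(f/c_r)\longrightarrow0 .
\]
They give a finite filtration of the graded piece of index $i_0$, with subquotients
\[
	\ext^pI(a)\otimes_R\ext^{q-t}I(f)\otimes_RC_t(f),\qquad 0\leq t\leq q .
\]
By Lemma~\ref{lem:C}, only $t=m$ contributes to cohomology. The module $I(a)$ has rank $m$. So the graded piece is acyclic unless $p\leq m\leq q$, and $K_{p,q}$ is acyclic for $p>q$. Replacing each $a_s$ by $D/a_{r-s}$ gives $K_{p,q}\cong K_{q,p}$, so $K_{p,q}$ is acyclic for $p<q$ as well.

For $p=q=r$ only $m=r$ contributes. The cohomology lies in degree $r$ and equals $\ext^rI(a)\otimes_R\ext^r(R[z]/f)$. The bases $(z^ja)$ and $(z^j)$ identify this module with $R$, and $a\mapsto f$ identifies $R$ with $\Lambda_{(r)}$.
\end{proof}

\begin{remark}\label{rem:theta}
The proof describes $\theta_r$ explicitly. Take the component of a cocycle at $\bi=(n-r,\dots,n)$. Project it to $\ext^rI(a)\otimes\ext^r(R[z]/f)$, trivialize this line by the two bases, and apply the divided difference $\partial$ of $f$.
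\end{remark}

\begin{lemma}\label{lem:product}
Identify $H^1(K_{1,1})$ with $\Lambda_{(1)}=W$ by $\theta_1$.
\begin{enumerate}[(a)]
\item The $r$-fold product induces an isomorphism $\ext^rW\to H^r(K_{r,r})$.
\item Every cocycle representing $g\in W$ has component
\[
	\sum_yg(y)\,\frac{D_y\otimes D_y}{D'(y)}\in W\otimes_\Lambda W
\]
at $\bi=(0,n)$, where $y$ runs over the roots of $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute generically. The module $I(a)$ is spanned by the $D_y$ with $y\notin a$. For each root $y$, define $\kappa_y\in K^1_{1,1}$ by
\[
	\kappa_y(a_0,a_1)=\begin{cases}D_y\otimes D_y/D'(y)&\text{if }y\in a_1\smallsetminus a_0,\\0&\text{otherwise.}\end{cases}
\]
It is additive along chains, so it is a cocycle. Since $D_y\equiv D'(y)$ modulo $z-y$, the function $\theta_1(\kappa_y)$ is the indicator function $\delta_y$ of $y$. Hence $g$ is represented by $\sum_yg(y)\kappa_y$. The components of $K^0_{1,1}$ at $0$ and at $n$ vanish, so coboundaries vanish at $(0,n)$. This proves (b).

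For (a), consider $\kappa_{y_1}\cdots\kappa_{y_r}$. It vanishes unless the $y_s$ are distinct. Among the chains used in Remark~\ref{rem:theta}, it is then supported on the one with $f=\prod_s(z-y_s)$ in which the roots are added in the given order. Its value there is
\[
	\pm\frac{(D_{y_1}\wedge\dots\wedge D_{y_r})\otimes(D_{y_1}\wedge\dots\wedge D_{y_r})}{\prod_sD'(y_s)} .
\]
Put $\Delta=\Delta(y_1,\dots,y_r)$ and $\rho=\prod_sa(y_s)$. We have $D_{y_s}=a\cdot f/(z-y_s)$, and the polynomials $f/(z-y_s)$ have determinant $\pm\Delta$ in the monomial basis. So the first factor trivializes to $\pm\Delta$ and the second to $\pm\rho\Delta$. The denominator is $\pm\rho\Delta^2$. After applying $\partial$ we are left with $\pm1/\Delta$, where the sign depends only on $r$. Up to this sign, that is the image of $\delta_{y_1}\wedge\dots\wedge\delta_{y_r}$ under (F2). Thus $\theta_r$ carries the product to the isomorphism of (F2), up to sign.
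\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Perfectness follows from \eqref{eq:bridge} and the first claim of Lemma~\ref{lem:SS}. By Proposition~\ref{prop:K}, the second page of the spectral sequence is concentrated in the bidegrees $(r,2r)$. The total degrees $3r$ leave no room for differentials or extensions. Lemma~\ref{lem:product} identifies the product.
\end{proof}

\section{The homotopy of \texorpdfstring{$A_n$}{A\_n}}\label{sec:homotopy}

We now pass from $\HH(\Lambda/A_n)$ back to $A_n$.

\begin{theorem}\label{thm:homotopy}
The assignment $df\mapsto-[e_1,f]$ extends to an isomorphism of graded $\Lambda$-algebras $\Omega^*_{\Lambda/k}\cong\pi_*A_n$. Under this isomorphism
\[
	[f,g]=\sum_{j=1}^n\frac{\partial f}{\partial x_j}\frac{\partial g}{\partial x_j}\,dx_j\qquad\text{for }f,g\in\Lambda .
\]
\end{theorem}

\subsection{Recovering an \texorpdfstring{$\EE_2$}{E2}-algebra from its double bar construction}

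In this subsection $A$ is any connective $\EE_2$-algebra. We put $R=\pi_0A$, $B=R\otimes_AR$ and $Q=\HH(R/A)$.

\begin{construction}
The Whitehead tower $(\tau_{\geq w}A)_{w\geq0}$ is a filtered $\EE_2$-algebra. It maps to $R$, placed in filtration zero. Carrying out Definition~\ref{def:HH} in filtered complexes, we obtain a filtered algebra $B^{\geq\bullet}$ and a filtered $R$-module $Q^{\geq\bullet}$.

The associated graded algebra $G=\gr A$ has $\pi_wA[w]$ in weight $w$. Graded complexes whose weight $w$ part lies in degree $w$ form an ordinary symmetric monoidal category. So the $\EE_2$-structure of $G$ is just that of the graded commutative ring $\pi_*A$. For an augmented commutative $R$-algebra, write $\BarC G=R\otimes_GR$. Since $\gr$ is symmetric monoidal and preserves colimits, we have $\gr Q\simeq\BarC\BarC G$.
\end{construction}

\begin{lemma}\label{lem:bar}\leavevmode
\begin{enumerate}[(a)]
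\item We have $\gr^0Q=R$ and $\gr^1Q=\pi_1A[3]$. For $w\geq1$, the module $Q^{\geq w}$ is $(w+2)$-connective. In particular $\pi_3Q\cong\pi_1A$, naturally in $A$.
\item Let $G'\to G$ be a map of weight graded commutative $R$-algebras that is an equivalence in weights below $m\geq1$. Let $C$ be its cofibre in weight $m$. Then $\BarC\BarC G'\to\BarC\BarC G$ is an equivalence in weights below $m$, and its cofibre in weight $m$ is $C[2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The skeletal filtration of $\BarC G$ has graded pieces $(G_+[1])^{\otimes_Rs}$ for $s\geq0$, where $G_+$ is the part of positive weight. In weights at most $m$, the pieces with $s\geq2$ involve only weights below $m$. Applying this twice proves (b) and computes $\gr^0Q$ and $\gr^1Q$. It also shows that $\gr^wQ$ is $(w+2)$-connective for $w\geq1$.

Filtered complexes whose stage $w$ is $w$-connective for all $w$ are closed under tensor products and colimits. So the connectivity of $Q^{\geq w}$ tends to infinity, and the bound passes from the graded pieces to $Q^{\geq w}$.
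\end{proof}

\begin{proposition}\label{prop:exterior}
Suppose that $Q$ is a perfect $R$-module, and that $\Ext^*_B(R,R)$ is an exterior algebra over $R$ on $n$ generators of degree $3$. Then $\pi_1A$ is dual to $\Ext^3_B(R,R)$, and $\ext^*_R\pi_1A\to\pi_*A$ is an isomorphism.
\end{proposition}
\begin{proof}
By \eqref{eq:HH}, the module $\pi_{3w}Q$ is dual to $\Ext^{3w}_B(R,R)$. It is therefore free of rank $\binom nw$, and the other homotopy groups of $Q$ vanish. The first claim follows from Lemma~\ref{lem:bar}(a).

Let $G'=\Sym_R(\pi_1A[1])$ be the free commutative algebra on generators of weight one. In characteristic zero its weight $w$ part is $(\ext^w\pi_1A)[w]$. Likewise, the weight $w$ part of $\BarC\BarC G'=\Sym_R(\pi_1A[3])$ is $(\ext^w\pi_1A)[3w]$. We prove that $G'\to G$ is an equivalence by induction on the weight. Suppose that this holds in weights below $m$, where $m\geq2$, and let $C$ be the cofibre in weight $m$. By Lemma~\ref{lem:bar}(b), the homotopy of $Q/Q^{\geq m}$ is free of rank $\binom nw$ in degree $3w$ for $w<m$, and zero otherwise.

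We claim that $Q\to Q/Q^{\geq m}$ is an isomorphism on $\pi_{3w}$ for $w<m$. Let $R(w)$ be the filtered module that equals $R$ in stages at most $w$ and is zero afterwards. A map of filtered $B^{\geq\bullet}$-modules $R\to R(w)[d]$ is the same as a map of $R$-modules $Q/Q^{\geq w+1}\to R[d]$. Since $Q^{\geq2}$ is $4$-connective, each class in $\Ext^3_B(R,R)$ lifts to a filtered map $R\to R(1)[3]$. By composition, a product of $w$ such classes lifts to a map $R\to R(w)[3w]$. The corresponding map $Q\to R[3w]$ therefore factors through $Q/Q^{\geq m}$. These products span $\Ext^{3w}_B(R,R)$. So the dual of $\pi_{3w}Q\to\pi_{3w}(Q/Q^{\geq m})$ is a surjection between free modules of the same finite rank, and the claim follows.

By the claim, $Q^{\geq m}$ is $3m$-connective. Moreover $Q^{\geq m+1}$ is $(m+3)$-connective, and $m+3<3m$. Hence $\pi_d\gr^mQ=0$ for $d\leq m+3$. The cofibre sequence
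\[
	(\ext^m\pi_1A)[3m]\longrightarrow\gr^mQ\longrightarrow C[2]
\]
now gives $\pi_mC=\pi_{m+1}C=0$. But $C$ is the cofibre of a map between complexes concentrated in degree $m$, so $C=0$.
\end{proof}

By Theorem~\ref{thm:ext}, the proposition applies to $A_n$. Thus $\pi_*A_n$ is the exterior algebra on $\pi_1A_n\cong W^\vee$.

\subsection{Brackets of bubbles}

We compute the bracket by reduction to the case $n=1$.

\begin{lemma}\label{lem:A1}
The algebra $A_1$ is the free $\EE_2$-algebra on the class $t=-e_1$. In particular, $\pi_1A_1$ is generated over $k[t]$ by $[t,t]$.
\end{lemma}
\begin{proof}
An $\widehat\cN_1$-module is a functor $E\colon V_0\to V_1$ with an endomorphism $x$. Definition~\ref{def:rouquier} says that $E$ has a right adjoint whose unit and counit are invertible. So a coherent action of type $1$ is a category $V_0$ with a point $x$ of $Z(V_0)$, and it is automatically isotypic. By \eqref{eq:charpoly}, the class of $x$ is the image of $t$.

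Let $\Phi$ be the free $\EE_2$-algebra on one generator, mapped to $A_1$ by $t$. By Theorem~\ref{thm:classification}, restriction from $A_1$-linear to $\Phi$-linear $\infty$-categories is an equivalence. The unit of its adjunction with extension of scalars, evaluated at $\Mod(\Phi)$, is the monoidal functor $\Mod(\Phi)\to\Mod(A_1)$. Hence $\Phi\simeq A_1$. In characteristic zero, $\pi_*\Phi$ is the free Gerstenhaber algebra on $t$ \cite{Cohen}, which gives the last claim.
\end{proof}

Let $\mathfrak l\subset\Lambda$ be the $k$-span of $e_1,\dots,e_n$. For a polynomial $v$ of degree less than $n$, let $e_j(v)$ be its coefficient of $z^{n-j}$. In this way each $\ell\in\mathfrak l$ defines a linear form on $W$, and $\ell(D_y)=-\partial\ell/\partial y$. For $\ell,\ell'\in\mathfrak l$, define $\omega(\ell,\ell')\in W^\vee=\pi_1A_n$ by
\[
	\omega(\ell,\ell')(g)=\sum_yg(y)\,\frac{\ell(D_y)\,\ell'(D_y)}{D'(y)} .
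\]
This expression lies in $\Lambda$ by Lemma~\ref{lem:product}(b).

\begin{lemma}\label{lem:bracket}
For $0\neq\ell\in\mathfrak l$, the elements $[\ell,\ell]$ and $\omega(\ell,\ell)$ generate the same submodule of $\pi_1A_n$.
\end{lemma}
\begin{proof}
Let $N$ be a discrete $\Lambda$-module and let $\xi\colon\pi_1A_n\to N$ be linear. It suffices to show that $\xi$ kills one of the two elements if and only if it kills the other. We regard $\xi$ as an element of $W\otimes_\Lambda N=\Ext^3(\id,N\otimes_\Lambda-)$. It has filtration one in the spectral sequence of Lemma~\ref{lem:SS}.

Consider the monoidal functor $\cN_1\to(\one_0\oplus\one_n)\cS_n(\one_0\oplus\one_n)$ that sends $E$ to $E^{(n)}\one_0$ and $x$ to $\ell\in\Lambda_n=\End_{\cN_n}(E^{(n)}\one_0)$. By (U3), $E^{(n)}\one_0$ is an equivalence from weight $-n$ to weight $n$. So this is a Rouquier functor, and it induces a map $A_1\to A_n$. That map sends $t$ to $\ell$, as one sees in the flag action. Restricting the flag action gives an action of type $1$ on $\Mod(\Lambda)\oplus\Mod(\Lambda)$. Let $\xi'$ be the restriction of $\xi$ to this action. We show that each of the two vanishing conditions is equivalent to $\xi'=0$.

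First, as in \eqref{eq:bridge}, the class $\xi'$ is the composite
\[
	\HH(\Lambda/A_1)\longrightarrow\HH(\Lambda/A_n)\xrightarrow{\ \xi\ }N[3].
\]
Write $\Lambda=k[\ell]\otimes\Lambda'$ with $\Lambda'$ a polynomial ring. Then
\[
	\HH(\Lambda/A_1)\simeq\HH(k[\ell]/A_1)\otimes\HH(\Lambda'/k).
\]
Its homotopy groups are free over $\Lambda$, so $\xi'$ is determined by its effect on $\pi_3$. This group is generated by $\pi_3\HH(k[\ell]/A_1)=\pi_1A_1$ and by $\pi_3\HH(\Lambda'/k)$. The restriction of $\xi$ to $\HH(\Lambda/k)$ is its image in $\HH^3$ of the lowest weight category, with coefficients in $N$. It vanishes because $\xi$ has filtration one. By Lemma~\ref{lem:A1}, we conclude that $\xi'=0$ if and only if $\xi([\ell,\ell])=0$.

Second, we use the cobar spectral sequence of the restricted action. It has only the columns $r=0$ and $r=1$, so $\xi'$ is an element of its term $\mathrm E_2^{1,2}$. In the notation of Lemma~\ref{lem:SS} for $\bi=(0,n)$, restriction replaces the coordinates $(\beta,c,\alpha)$ by $(\beta,\ell(c),\alpha)$. So it replaces the normal module $W\oplus W$ by its quotient
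\[
	\nu=(W\oplus W)/\{(v,v):\ell(v)=0\}.
\]
The term $\mathrm E_2^{1,2}$ is the tensor product of $N$ with the quotient of $\ext^2\nu$ by the images of $\ext^2(W\oplus0)$ and $\ext^2(0\oplus W)$. That quotient is $W\otimes W$ modulo $\ker\ell\otimes W$ and $W\otimes\ker\ell$, and $\ell\otimes\ell$ identifies it with $\Lambda$. By Lemma~\ref{lem:product}(b), the class $\xi'$ corresponds to $\xi(\omega(\ell,\ell))\in N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
The module $\pi_1A_n$ is free and the units of $\Lambda$ are constants. So Lemma~\ref{lem:bracket} gives $[\ell,\ell]=\gamma(\ell)\,\omega(\ell,\ell)$ for a unique $\gamma(\ell)\in k^\times$. Rescaling $\ell$ does not change $\gamma(\ell)$.

Let $\ell,\ell'\in\mathfrak l$ be linearly independent. The coefficients of $D_y$ are $1$ and $n-1$ algebraically independent elements, so $\ell(D_y)/\ell'(D_y)$ is transcendental over $k$. Hence $\omega(\ell,\ell)$, $\omega(\ell,\ell')$ and $\omega(\ell',\ell')$ are linearly independent over $k$. Comparing coefficients in
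\[
	[\ell+\ell',\ell+\ell']+[\ell-\ell',\ell-\ell']=2[\ell,\ell]+2[\ell',\ell']
\]
gives $\gamma(\ell)=\gamma(\ell')$. So $\gamma$ is constant, and polarization yields $[\ell,\ell']=\gamma\,\omega(\ell,\ell')$.

Generically, let $\zeta_y\in W^\vee$ be the form $h\mapsto\gamma\,h(y)/D'(y)$. Since the bracket is a biderivation, for all $f,g\in\Lambda$ we obtain
\[
	[f,g]=\sum_y\frac{\partial f}{\partial y}\frac{\partial g}{\partial y}\,\zeta_y .
\]
We have $\partial e_1/\partial y=-1$. So the map $df\mapsto-[e_1,f]$ sends $dy$ to $\zeta_y$, which gives the stated formula.

Finally, $e_1(D_y)=1$, and Lagrange interpolation says that $\sum_yh(y)D_y/D'(y)=h$ for $h\in W$. Hence $\omega(e_1,e_j)(h)=e_j(h)$. The classes $[e_1,e_j]$ therefore form a basis of $W^\vee$, and $\Omega^1_{\Lambda/k}\to\pi_1A_n$ is an isomorphism. Proposition~\ref{prop:exterior} completes the proof.
\end{proof}

\section{Applications}

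\subsection{Comparison with the Khovanov--Lauda 2-category}

By a \emph{coherent action of $\cU$} we mean a $k$-linear functor of $(\infty,2)$-categories from $\cU$ to $\PrL$. It \emph{extends} a coherent action $V$ of type $n$ if it sends $2i-n$ to $V_i$, sends the other weights to zero, and restricts to the given nil-Hecke action. The next proof uses only that $E$, $x$ and $\tau$ agree in the homotopy $2$-category.

\begin{theorem}\label{thm:failure}
If an isotypic coherent action $V$ of type $n$ extends to a coherent action of $\cU$, then $\pi_mA_n\to\HH^{-m}(V_0)$ is zero for every $m>0$. For the action with $V_0=\Mod(A_n)$ these maps are injective, so that action does not extend.
\end{theorem}
\begin{proof}
By (U1), condition (ii) holds in $\cU$ in weight $-n$. So there are elements $b_j\in\End_\cU(1_{-n})$ such that $Fx^n\circ\eta+\sum_jFx^{n-j}\circ\eta\circ b_j$ factors through $EF1_{-n}$. An extension gives an $\EE_2$-map $\End_\cU(1_{-n})\to Z(V_0)$. Since $F$ vanishes on $V_0$, the images of the $b_j$ satisfy \eqref{eq:charpoly}. By condition (ii), this equation has a unique solution in $\HH^0(V_0)$. Hence $b_j$ and $e_j$ have the same image. The algebra $\End_\cU(1_{-n})$ is discrete, so the images of the $[e_1,e_j]$ vanish. By Theorem~\ref{thm:homotopy}, these classes generate the ideal $\pi_{>0}A_n$.

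For the last claim, evaluation at the free module of rank one is a retraction of $A_n\to Z(\Mod(A_n))$. Moreover $\pi_1A_n\neq0$.
\end{proof}

By (U1), every coherent action of type $n$ does carry an action of $\cU$ in the homotopy $2$-category of $\PrL$. The failure is therefore one of coherence alone.

\begin{example}\label{ex:poisson}
Let $P$ be a polynomial ring, let $u$ be a variable of cohomological degree $2$, and put $\cC=\Mod(P[u^{\pm1}])$. By the Hochschild--Kostant--Rosenberg theorem, $\HH^*(\cC)$ contains the polyvector fields on $\Spec P$ with coefficients in $k[u^{\pm1}]$, and the bracket restricts to the Schouten bracket up to sign. A bivector field $\psi$ defines a coherent action of type $1$, with $V_0=V_1=\cC$, $E=\id$ and $x=u^{-1}\psi$. Its obstruction class is
\[
	[e_1,e_1]=\pm u^{-2}[\psi,\psi].
\]
So the action extends to $\cU$ only if $\psi$ is Poisson. On $P=k[y_1,y_2,y_3]$, the bivector $\psi=\partial_1\wedge(\partial_2+y_1\partial_3)$ gives an action that does not extend.
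\end{example}

\subsection{Categories without negative Hochschild cohomology}

\begin{corollary}\label{cor:rigid}
Let $\cC\in\PrL$ satisfy $\HH^m(\cC)=0$ for all $m<0$. Then the space of isotypic coherent actions of type $n$ with an identification $V_0\simeq\cC$ is equivalent, through the classes $e_1,\dots,e_n$, to the set $\HH^0(\cC)^n$. Each such action has the form $\Fl_n\otimes_\Lambda\cC$ and extends to a coherent action of $\cU$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:classification}, the space in question is the space of $\EE_2$-maps $A_n\to Z(\cC)$. Since $A_n$ is connective, we may replace $Z(\cC)$ by its connective cover. By hypothesis this is the discrete ring $\HH^0(\cC)$. So the space is the set of ring maps $\Lambda=\pi_0A_n\to\HH^0(\cC)$.

Such a map makes $\cC$ a $\Lambda$-linear $\infty$-category. The action $\Fl_n\otimes_\Lambda\cC$ is isotypic and has the prescribed $A_n$-linear lowest weight category, so it is the corresponding action. It inherits from $\Fl_n$ a coherent action of $\cU$.
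\end{proof}

\end{document}
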